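\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conf}{\operatorname{conf}}

\title{Regular Separability and Hadamard Quotients\\ of Rational Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support of a weighted automaton is the set of words with nonzero weight.
Restivo and Reutenauer proved in 1984 that, over a field, a support whose complement is also a support is regular.
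Berstel and Reutenauer record as an open problem whether any two disjoint supports are separated by a regular language.
Our first result is that they are.
This holds over all commutative semirings, and also for trees and for polynomial automata.
For weighted word automata of dimensions $n,m\ge2$ over fields, a deterministic separator needs exactly $\binom{n+m-2}{n-1}+2$ states in the worst case.
Our second result extends the Hadamard quotient theorem from linear recurrences to weighted automata.
In characteristic zero, if the pointwise quotient of two rational series has its values in a finitely generated ring, then it agrees with a rational series wherever it is defined.
\end{abstract}

\section{Introduction}

This paper is about rational series, the functions from words to numbers that are computed by weighted automata~\cite{BR11}.
They include linear recurrence sequences, the run counts of finite automata, and the acceptance probabilities of probabilistic automata.

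Technically, a weighted automaton assigns a matrix to each letter and evaluates a word by multiplying these matrices.
The words with a nonzero value form its \emph{support}.
Over $\N$ all supports are regular, but cancellation changes this.
Over $\Z$, the words with different numbers of $a$'s and $b$'s form a support, and it is undecidable whether a given support is regular~\cite{KQ11}.

Restivo and Reutenauer~\cite{RR84} showed that over a field, a language is regular if both it and its complement are supports.
This suggests a stronger statement.
Two languages $L$ and $L'$ are \emph{regular separable} if some regular language contains $L$ and avoids $L'$.
Are disjoint supports always regular separable?
The question is recorded as an open problem in the monograph of Berstel and Reutenauer~\cite{BR11}, and to our knowledge it has not been answered since.
Our main result answers it:
\begin{center}
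Disjoint supports can always be separated by a regular language.
\end{center}
The weights may come from any commutative semirings, a different one for each support.
The inputs may be trees, and the linear updates may be replaced by polynomial ones.

We take the plan of the proof from Czerwi\'nski, Lasota, Meyer, Muskalla, Narayan Kumar, and Saivasan~\cite{CLM18}, who work with well-structured transition systems (WSTS).
They observe that the product of two disjoint systems has an inductive invariant, split the invariant into finitely many ideals, and use the ideals as the states of a separator.
Weighted automata do not come with a well quasi order.
So we first isolate a chain condition on languages, which supports satisfy by Hilbert's basis theorem.
We then show that this condition alone gives a finite decomposition into irreducible sets, and these take over the role of the ideals.

Two further results accompany the main one.
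The first determines the size of separators over fields.
For dimensions $n,m\ge2$, the worst case for deterministic separators is exactly $\binom{n+m-2}{n-1}+2$ states, whatever the weights are.
This also bounds the automaton in the theorem of Restivo and Reutenauer by $4^n$ states when $n=m$.
There, $4^{n-o(n)}$ states can be necessary over a binary alphabet.

The second concerns division.
Pisot conjectured that an integer-valued quotient of two linear recurrence sequences is again a linear recurrence sequence.
This is now the Hadamard quotient theorem of Pourchet and van der Poorten~\cite{Pou79,vdP88,Rum88}.
It speaks about rational series over one letter, and we extend it to every finite alphabet.
The irreducible components of an invariant again supply the finite control.
Each of them now carries a vector space, and the work lies in showing that its dimension is finite.

\paragraph{Outline.}
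Section~\ref{sec:prelim} fixes the automata models and Section~\ref{sec:expr} introduces the chain condition.
Separability is proved in Section~\ref{sec:sep}, and the size of separators is determined in Section~\ref{sec:size}.
Section~\ref{sec:quot} treats quotients, and Section~\ref{sec:concl} lists what remains open.
Three proofs are deferred to the appendices.

\paragraph{Related Work.}
The theorem of~\cite{RR84} rests on a regularity criterion of Ehrenfeucht, Parikh, and Rozenberg~\cite{EPR81}; see also~\cite{Jac88}.
Such a criterion applies to a given language, and it does not suggest a candidate separator.
Over commutative semirings without nontrivial zero sums, supports of rational series are regular anyway~\cite{Kir11}.

For WSTS, the separation theorem of~\cite{CLM18} has a branching assumption, which Keskin and Meyer removed~\cite{KM23}.
On words, our chain condition is the conclusion of the pumping lemma for WSTS by Geeraerts, Raskin, and Van Begin~\cite{GRV07}.
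We prove the converse of that lemma.
Combined with~\cite{KM23}, this gives a second proof that two disjoint supports of words are separable, though without trees or size bounds.
Model theorists study the same kind of condition under the name of equations~\cite{PS84}.
Noetherian spaces as a generalization of well quasi orders in verification are due to Goubault-Larrecq~\cite{GL07}.
Hilbert's basis theorem has been used to decide equivalence of polynomial automata and of transducers~\cite{BDSW17,SMK18}.

The closest work on quotients that we know is by Bell and Smertnig~\cite{BS21}.
They show that a rational series whose nonzero values lie in a finitely generated multiplicative group is unambiguous.
This settles division by such series, over every field.
They also use irreducible components, in a linear Zariski topology, to organize the states of an automaton.
We know of no earlier quotient theorem for general divisors over several letters.
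Our analysis of matrix monoids follows the decomposition by rank used by Hrushovski, Ouaknine, Pouly, and Worrell~\cite{HOPW18}.

\section{Rational series and their supports}
\label{sec:prelim}

\paragraph{Words and Trees.}
All alphabets are finite.
We write $T$ for the set of finite trees over a ranked alphabet.
A \emph{context} $c$ is a tree with exactly one hole $\square$ at a leaf, and $c[t]$ is the result of filling the hole with $t$.
A language $L\subseteq T$ is \emph{regular} if a deterministic bottom-up automaton recognizes it.
We identify the word $a_1\cdots a_k$ with the tree $a_k(\cdots a_1(\varepsilon)\cdots)$.
Contexts then become suffixes, and bottom-up automata become deterministic finite automata (DFA).

\paragraph{Weighted Automata.}
A \emph{weighted automaton} of dimension $d$ over a semiring $K$ consists of a row $\alpha\in K^{1\times d}$, a monoid morphism $\mu\colon\Sigma^*\to K^{d\times d}$, and a column $\beta\in K^{d\times1}$.
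It computes the \emph{rational series} $f(w)=\alpha\mu(w)\beta$.
We put $\supp f=\{w\mid f(w)\ne0\}$.

\paragraph{Polynomial Automata.}
Let $K$ be a commutative semiring.
A \emph{polynomial automaton} of dimension $d$ has a polynomial map $p_\sigma\colon(K^d)^k\to K^d$ for each symbol $\sigma$ of rank $k$, and an output polynomial $o\colon K^d\to K$.
It computes $f(t)=o(\conf(t))$, where
\[
 \conf(\sigma(t_1,\dots,t_k))=p_\sigma(\conf(t_1),\dots,\conf(t_k)).
\]
Weighted automata on words and on trees are the cases of linear and of multilinear maps.
Unless stated otherwise, a \emph{support} is a language $\{t\mid f(t)\neq0\}$, where $f$ is computed by a polynomial automaton over some commutative semiring.

\section{Expressibility}
\label{sec:expr}

The separation proof needs just one property of supports.

\begin{definition}
A language $L$ is \emph{Noetherian} if for every infinite sequence of contexts $c_i$ and trees $t_i$ with $c_i[t_i]\in L$ for all $i$, there are $i<j$ with $c_i[t_j]\in L$.
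\end{definition}

\begin{proposition}\label{prop:noeth}
Every support is Noetherian.
\end{proposition}

\begin{proof}
Let $L$ be the support of a polynomial automaton over $K$.
Replace each coefficient by an indeterminate.
This gives an automaton over $\N[X]$, with $X$ finite, and we write $\hat f$ for the function it computes.
The original function is $\eta\circ\hat f$ for the evaluation morphism $\eta\colon\N[X]\to K$.
The set
\[
 \mathfrak a=\{p-q\mid p,q\in\N[X],\ \eta(p)=\eta(q)=0\}
\]
is an ideal of $\Z[X]$.
If $s\in\N[X]$ equals such a difference $p-q$, then $\eta(s)=\eta(s+q)=\eta(p)=0$.
Hence $L=\{t\mid\hat f(t)\notin\mathfrak a\}$.

For each context $c$ there is a polynomial $p_c\in\Z[X][y_1,\dots,y_d]$ with $\hat f(c[t])=p_c(\conf(t))$ for all $t$, where $\conf$ refers to the new automaton.
Suppose $c_i[t_i]\in L$ for all $i$.
By Hilbert's basis theorem, some $p_{c_j}$ lies in the ideal generated by the $p_{c_i}$ with $i<j$.
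As $p_{c_j}(\conf(t_j))\notin\mathfrak a$, there is $i<j$ with $p_{c_i}(\conf(t_j))\notin\mathfrak a$.
This means $c_i[t_j]\in L$.
\end{proof}

On words, the condition describes a known class.
The next proposition is not needed for our main results, and is proved in Appendix~\ref{app:expr}.

\begin{proposition}\label{prop:wsts}
A language of words is Noetherian if and only if it is the language of an upward-compatible WSTS.
In particular, all supports of words are WSTS languages.
\end{proposition}

\section{Regular Separability}
\label{sec:sep}

\paragraph{Main Results.}
We prove separability for any finite number of languages at once.

\begin{theorem}\label{thm:sep}
Let $L_1,\dots,L_r$ be Noetherian languages of trees with empty intersection.
Then there are regular languages $R_i\supseteq L_i$ with empty intersection.
\end{theorem}

\begin{corollary}\label{cor:sep}
(1) Any two disjoint supports are regular separable.
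(2) A support whose complement is a support is regular.
(3) Regular separability of the supports of two weighted word automata over $\Q$ is decidable in polynomial time.
\end{corollary}

\begin{proof}
Part~(1) is the case $r=2$, by Proposition~\ref{prop:noeth}.
For~(2), the only separator of a language from its complement is the language itself.
For~(3), Part~(1) reduces the problem to testing whether the pointwise product of the two series is zero.
This product is computed by the Kronecker product of the automata, and zeroness is decidable in polynomial time~\cite{Tze92}.
\end{proof}

Commutativity cannot simply be dropped.
Take the ring of linear maps, acting on the right, of the vector space with basis $\Sigma^*$.
Let $\alpha$ project onto the basis vector $\varepsilon$, let $\mu(a)$ send $u$ to $ua$, and let $\beta$ project onto the span of a language $L$.
Then $\alpha\mu(w)\beta\ne0$ exactly for $w\in L$, and $L$ was arbitrary.

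\paragraph{From Invariants to Automata.}
Fix $L_1,\dots,L_r$ as in Theorem~\ref{thm:sep}.
The following notion corresponds to the finitely represented invariants of~\cite{CLM18}.
We describe a set of configurations of the product by the trees that reach it.

\begin{definition}
A \emph{finite invariant} is a finite family $Q$ of subsets of $T$ such that:
\begin{enumerate}
\item[(I1)] for every symbol $\sigma$ of rank $k\ge0$ and all $Y_1,\dots,Y_k\in Q$, the set $\sigma(Y_1,\dots,Y_k)$ is contained in a member of $Q$;
\item[(I2)] every member of $Q$ is disjoint from some $L_i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:core}
If $Q$ is a finite invariant, then there are languages $R_i$ as in Theorem~\ref{thm:sep}, each recognized by a deterministic automaton with states $Q$.
\end{proposition}

\begin{proof}
On $\sigma$ and $Y_1,\dots,Y_k$, the automaton moves to a fixed member of $Q$ that contains $\sigma(Y_1,\dots,Y_k)$.
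By induction, every tree is an element of the state it reaches.
For $R_i$, declare a state final if it meets $L_i$.
Then $L_i\subseteq R_i$, and by~(I2) no state is final for all $i$.
\end{proof}

\paragraph{Irreducible Sets.}
It remains to find a finite invariant.
A \emph{zero set} is a set of the form
\[
 Z_{i,c}=\{t\in T\mid c[t]\notin L_i\}.
\]
A \emph{flat} is an intersection of any number of zero sets; the empty intersection is $T$.
A nonempty set $Y\subseteq T$ is \emph{irreducible} if, whenever finitely many zero sets cover $Y$, one of them contains~$Y$.

\begin{lemma}\label{lem:dec}
Every flat is a finite union of irreducible flats.
\end{lemma}

\begin{proof}
We first show that there is no infinite chain $F_1\supsetneq F_2\supsetneq\cdots$ of flats.
Otherwise, pick $t_j\in F_j\setminus F_{j+1}$ and a zero set $Z_{i_j,c_j}\supseteq F_{j+1}$ that omits $t_j$.
This zero set contains $t_l$ for all $l>j$.
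Restrict to infinitely many $j$ with the same value $i_j=i$.
Then $c_j[t_j]\in L_i$, and $c_j[t_l]\notin L_i$ for $j<l$.
This is impossible, as $L_i$ is Noetherian.

If the lemma fails, there is therefore a minimal counterexample $F$.
It is nonempty and not irreducible, so it is covered by zero sets $Z_1,\dots,Z_s$ none of which contains it.
The lemma holds for the smaller flats $F\cap Z_j$, and hence for their union $F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:prime}
If finitely many flats cover an irreducible set $Y$, then one of them contains $Y$.
\end{lemma}

\begin{proof}
Otherwise each of the flats lies in a zero set that does not contain $Y$.
These zero sets cover $Y$, against irreducibility.
\end{proof}

\begin{lemma}\label{lem:image}
If $Y_1,\dots,Y_k$ are irreducible, then so is $\sigma(Y_1,\dots,Y_k)$.
\end{lemma}

\begin{proof}
Let zero sets $Z_1,\dots,Z_s$ cover $\sigma(Y_1,\dots,Y_k)$.
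We show by induction on $l\le k$ that for all $t_{l+1}\in Y_{l+1},\dots,t_k\in Y_k$, some $Z_j$ contains $\sigma(Y_1,\dots,Y_l,t_{l+1},\dots,t_k)$.
For $l=0$ this set is a single tree, and the case $l=k$ is the lemma.

For the step from $l$ to $l+1$, fix $t_{l+2},\dots,t_k$ and put
\[
 F_j=\{t\mid\sigma(Y_1,\dots,Y_l,t,t_{l+2},\dots,t_k)\subseteq Z_j\}.
\]
If $Z_j=Z_{i,c}$, then $F_j$ is the intersection of the zero sets of $L_i$ for the contexts
$c[\sigma(y_1,\dots,y_l,\square,t_{l+2},\dots,t_k)]$ with $y_1\in Y_1,\dots,y_l\in Y_l$.
So $F_j$ is a flat.
By induction the $F_j$ cover $Y_{l+1}$, and by Lemma~\ref{lem:prime} one of them contains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By Lemma~\ref{lem:dec}, $T$ is the union of a finite family $Q$ of irreducible flats.
Lemmas~\ref{lem:image} and~\ref{lem:prime} give~(I1).
Since the $L_i$ have empty intersection, the zero sets $Z_{1,\square},\dots,Z_{r,\square}$ cover $T$.
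Each member of $Q$ thus lies in one of them, which is~(I2).
Now apply Proposition~\ref{prop:core}.
\end{proof}

\section{Separator Size: The Case of Fields}
\label{sec:size}

The proof above gives no bound on the number of states.
For weighted word automata over fields, a different invariant gives the exact worst case.

\begin{theorem}\label{thm:upper}
Let $f$ and $g$ be computed by weighted automata of dimensions $n,m\geq1$ over fields $K$ and $K'$.
If their supports are disjoint, then a DFA with at most $\binom{n+m-2}{n-1}+2$ states separates them.
\end{theorem}

\begin{theorem}\label{thm:lower}
(1) For all $n,m\ge2$, there are automata over $\Q$ of dimensions $n$ and $m$ with disjoint supports such that every separating DFA has at least $\binom{n+m-2}{n-1}+2$ states.

(2) There are languages $L_n\subseteq\{a,b\}^*$ such that $L_n$ and its complement are supports of weighted automata of dimension $n$ over $\Q$, and every DFA for $L_n$ has at least $4^{n-o(n)}$ states.
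\end{theorem}

\paragraph{An Upper Bound.}
Like the bound for Petri nets in~\cite{CLM18}, ours uses the greatest invariant.
Let $(\alpha,\mu,\beta)$ and $(\alpha',\mu',\beta')$ be the two automata.
Consider pairs $(U,W)$ of subspaces $U\subseteq K^{1\times n}$ and $W\subseteq K'^{\,1\times m}$, ordered by componentwise inclusion.
A pair is \emph{safe} if
\[
 U\mu(v)\beta=0\quad\text{or}\quad W\mu'(v)\beta'=0\qquad\text{for every word }v.
\]
It is \emph{proper} if both subspaces are nonzero.

\begin{lemma}\label{lem:pascal}
Let $\dim U=i\ge1$ and $\dim W=j\ge1$.
There is a set of at most $\binom{i+j-2}{i-1}$ safe pairs such that every proper safe pair below $(U,W)$ is below one of them.
\end{lemma}

\begin{proof}
We use induction on $i+j$.
If $(U,W)$ is safe, it suffices by itself.
Otherwise, take a word $v$ that violates safety.
The subspaces $U'=\{x\in U\mid x\mu(v)\beta=0\}$ and $W'=\{y\in W\mid y\mu'(v)\beta'=0\}$ have dimensions $i-1$ and $j-1$.
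Every safe pair below $(U,W)$ is below $(U',W)$ or below $(U,W')$.
The first case needs $\binom{i+j-3}{i-2}$ pairs if $i\ge2$, and none if $i=1$.
The second needs $\binom{i+j-3}{i-1}$ pairs if $j\ge2$, and none if $j=1$.
Pascal's rule gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:pascal} to the full spaces and add the safe pairs $(K^{1\times n},0)$ and $(0,K'^{\,1\times m})$.
This yields at most $\binom{n+m-2}{n-1}+2$ safe pairs that together dominate all safe pairs.
With each of them associate the set $\{w\mid\alpha\mu(w)\in U,\ \alpha'\mu'(w)\in W\}$.

The pair $(K\alpha,K'\alpha')$ is safe because the supports are disjoint.
If $(U,W)$ is safe, then so is $(U\mu(a),W\mu'(a))$ for every letter $a$.
These two facts give~(I1), and safety for $v=\varepsilon$ gives~(I2).
Proposition~\ref{prop:core} provides the DFA.
\end{proof}

\paragraph{Lower Bounds.}
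Both constructions store a set $S$ of integers as the polynomial $P_S=\prod_{s\in S}(X-s)$.
Membership in $S$ is then tested by an evaluation, which is linear in the coefficients.
We write $[N]=\{1,\dots,N\}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Let $N=n+m-2$.
There is a letter $a_S$ for each $S\subseteq[N]$ of size $n-1$, and a letter $b_i$ for each $i\in[N]$.
The two automata hold polynomials $P$ and $P'$ of degrees less than $n$ and $m$.
They start with $(P_{S_0},P_{[N]\setminus S_0})$ for a fixed $S_0$ of size $n-1$, and they output $P(1)$ and $P'(1)$.
The letters act by the linear maps
\[
 a_S\colon (P,P')\mapsto\bigl(P(0)\,P_S,\ P'(0)\,P_{[N]\setminus S}\bigr),\qquad
 b_i\colon (P,P')\mapsto\bigl(P(i),\ P'(i)\bigr).
\]
The property that $PP'$ vanishes on $[N]$ holds initially and is preserved.
So the computed series $f$ and $g$ have disjoint supports.

Say that words $u,u'$ \emph{conflict} if, for some $v$, one of $uv,u'v$ is in $\supp f$ and the other is in $\supp g$.
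A separating DFA sends conflicting words to different states.
We have $a_Sb_l\in\supp g$ for $l\in S$ and $a_Sb_l\in\supp f$ for $l\notin S$, so the words $a_S$ conflict pairwise.
Choose $i\notin S_0$ and $j\in S_0$.
Then $b_ib_l\in\supp f$ and $b_jb_l\in\supp g$ for all $l$.
Since $\emptyset\ne S\ne[N]$, the words $b_i$ and $b_j$ conflict with every $a_S$, and they conflict with each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
For parameters $k,\ell\geq1$, arrange the $M=\binom{2\ell}{\ell}$ subsets of size $\ell$ of $[2\ell]$ in a cycle.
Consider a DFA whose states are the tuples $(S_0,S_1,\dots,S_k,B)$ of such subsets, with any initial state.
The letter $a$ advances $S_0$ along the cycle and decreases all elements of $B$ by one, modulo $2\ell$.
The letter $b$ leads to $(S_0,S_0,S_1,\dots,S_{k-1},S_k)$.
A state is final if $1\notin B$.
Every choice of $S_1,\dots,S_k$ occurs in a reachable state.
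Two states that differ in $S_j$, for $j\ge1$, are distinguished by a word in $b^{k-j+1}a^*$.
So every DFA for this language has at least $M^k$ states.

A weighted automaton of dimension $M+k\ell+2\ell$ simulates this DFA.
It stores the unit vector indexed by $S_0$, the $\ell$ non-leading coefficients of each of $P_{S_1},\dots,P_{S_k}$, and a vector $z\in\Q^{2\ell}$ that vanishes exactly on $B$.
On $a$ it rotates the unit vector and $z$.
On $b$ it shifts the polynomials, loads $P_{S_0}$, and sets $z_i=P_{S_k}(i)$.
These updates are linear, because the constant $1$ and the coefficients of $P_{S_0}$ are linear functions of the unit vector.
With output $z_1$, the support is the language of the DFA.
If we use $P_{[2\ell]\setminus S}$ in place of $P_S$, and let $z$ vanish exactly outside $B$, the support is the complement.

For large $n$, take $\ell=\lfloor\frac14\log_2n\rfloor$ and the largest $k$ for which the dimension is at most $n$, and pad with zeros.
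Then $M\le\sqrt n$ and $k\ell=n-O(\sqrt n)$.
Hence $M^k\ge4^{k\ell}/(2\ell+1)^k=4^{n-o(n)}$.
\end{proof}

\section{Hadamard Quotients}
\label{sec:quot}

Corollary~\ref{cor:sep} explains when a pointwise product of rational series vanishes.
We now use a finite invariant to divide one series by another.

\begin{theorem}\label{thm:quot}
Let $K$ be a field of characteristic zero, $A\subseteq K$ a finitely generated subring, and $f,g\colon\Sigma^*\to K$ rational series.
Suppose that $f(w)/g(w)\in A$ for all $w\in\supp g$.
Then there is a rational series $h$ over $K$ with $h(w)=f(w)/g(w)$ for all $w\in\supp g$.
\end{theorem}

For example, if $f$ and $g$ are integer-valued, $g$ has no zeros, and $g(w)$ always divides $f(w)$, then $f/g$ is rational.
We rely on the known one-letter case, in which rational series are linear recurrence sequences.

\begin{theorem}[Hadamard quotient theorem~\cite{vdP88,Rum88}]\label{thm:vdp}
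Theorem~\ref{thm:quot} holds for $|\Sigma|=1$.
\end{theorem}

We may assume that $K$ is algebraically closed.
Indeed, an automaton over the algebraic closure has its weights in a finite extension $K'$ of $K$.
Composing its series with a $K$-linear projection $K'\to K$ gives a rational series over $K$, and does not change values that lie in $K$.
By taking a direct sum, we may also assume that $f(w)=\alpha\mu(w)\beta$ and $g(w)=\alpha\mu(w)\beta'$ with a common $\alpha$ and $\mu$ of dimension $d$.
Topological terms refer to the Zariski topology.

\paragraph{An Automaton on the Components.}
Call the rows $\alpha\mu(u)$ \emph{reachable}, and let $X_1,\dots,X_N$ be the irreducible components of their closure.
The reachable rows in $X_i$ are dense in $X_i$.
The set $X_i\mu(a)$ is irreducible and lies in the closure, so we can fix an index $i\cdot a$ with $X_i\mu(a)\subseteq X_{i\cdot a}$.
Fix also $i_0$ with $\alpha\in X_{i_0}$.
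This is the automaton of Proposition~\ref{prop:core}, now built on varieties.

A word $v$ defines linear forms $f_v(x)=x\mu(v)\beta$ and $g_v(x)=x\mu(v)\beta'$.
We call $v$ \emph{live at} $i$ if $g_v$ is not identically zero on $X_i$.
In that case $h_{i,v}=f_v/g_v$ is an element of the function field $K(X_i)$.
Let $E_i$ be the $K$-linear span of the $h_{i,v}$ with $v$ live at $i$.

\begin{proposition}\label{prop:findim}
Every $E_i$ has finite dimension.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:quot}, assuming Proposition~\ref{prop:findim}]
Consider the elements of $K(X_{i\cdot a})$ that have a denominator not vanishing identically on $X_i\mu(a)$.
They form a $K$-algebra, and substituting $x\mu(a)$ for $x$ is a homomorphism from it to $K(X_i)$.
If $av$ is live at $i$, then $v$ is live at $i\cdot a$, and this homomorphism sends $h_{i\cdot a,v}$ to $h_{i,av}$.
Restrict it to the span of these elements and extend linearly.
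We obtain a linear map $\tau_{i,a}\colon E_{i\cdot a}\to E_i$ with
\[
 \tau_{i,a}(h_{i\cdot a,v})=h_{i,av}\qquad\text{whenever $av$ is live at $i$.}
\]
In the same way, evaluation at $\alpha$ yields a linear map $\iota\colon E_{i_0}\to K$ with $\iota(h_{i_0,w})=f(w)/g(w)$ for $w\in\supp g$.
Put $\eta_i=h_{i,\varepsilon}$ if $\varepsilon$ is live at $i$, and $\eta_i=0$ otherwise.
For $w=a_1\cdots a_k$ and $i_j=i_{j-1}\cdot a_j$, define
\[
 h(w)=\iota\circ\tau_{i_0,a_1}\circ\cdots\circ\tau_{i_{k-1},a_k}(\eta_{i_k}).
\]
This series is rational: it is computed on the finite-dimensional space $\bigoplus_iE_i$, where the letter $a$ acts by $(\xi_i)_i\mapsto(\tau_{i,a}\xi_{i\cdot a})_i$.
If $g(w)\ne0$, then each suffix $a_{j+1}\cdots a_k$ is live at $i_j$, as witnessed by the row $\alpha\mu(a_1\cdots a_j)\in X_{i_j}$.
Hence $h(w)=\iota(h_{i_0,w})=f(w)/g(w)$.
\end{proof}

\paragraph{Bounding the Dimension.}
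Two lemmas connect Proposition~\ref{prop:findim} to the one-letter case.
Both are proved in Appendix~\ref{app:quot}.
The first allows us to work with a bounded language.

\begin{lemma}\label{lem:dense}
There are words $w_1,\dots,w_k$ such that $\mu(w_1^*\cdots w_k^*)$ is dense in $\mu(\Sigma^*)$.
\end{lemma}

The second restates Theorem~\ref{thm:vdp} as divisibility.
For a finitely generated torsion-free group $\Gamma\subseteq K^\times$, let $\Lambda(\Gamma)$ be the ring of sequences $n\mapsto\sum_\gamma p_\gamma(n)\gamma^n$, defined for $n\ge1$.
Here the sum ranges over finitely many $\gamma\in\Gamma$ and the $p_\gamma$ are polynomials.
The sequences $n^e\gamma^n$ are linearly independent.
So a basis $\gamma_1,\dots,\gamma_s$ of $\Gamma$ identifies $\Lambda(\Gamma)$ with the Laurent polynomial ring $K[t,y_1^{\pm1},\dots,y_s^{\pm1}]$, via $t=n$ and $y_i=\gamma_i^n$.

\begin{lemma}\label{lem:divide}
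Let $\Phi,\Psi\in\Lambda(\Gamma)$ with $\Psi\ne0$.
If $\Phi(n)/\Psi(n)\in A$ whenever $\Psi(n)\neq0$, then $\Psi$ divides $\Phi$ in $\Lambda(\Gamma)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:findim}]
Fix $X=X_i$, with coordinate ring $K[X]$, and take $w_1,\dots,w_k$ from Lemma~\ref{lem:dense}.
Choose $M\ge d$ such that, for each $j$, the nonzero eigenvalues of $\mu(w_j^M)$ generate a torsion-free group.
Splitting exponents modulo $M$ writes $w_1^*\cdots w_k^*$ as a finite union of \emph{patterns}
\[
 \{v(\mathbf n)\mid n_1,\dots,n_\ell\ge1\},\qquad
 v(\mathbf n)=u_0z_1^{n_1}u_1\cdots z_\ell^{n_\ell}u_\ell ,
\]
where each $z_j$ is one of $w_1^M,\dots,w_k^M$.
By the Jordan normal form, the entries of $\mu(z_j)^n$, as sequences in $n\ge1$, lie in a ring $\Lambda_j=\Lambda(\Gamma_j)$.

\emph{Step 1: a single pattern.}
Let $\Lambda=\Lambda_1\otimes\cdots\otimes\Lambda_\ell$.
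There are $\varphi,\psi\in K[X]\otimes\Lambda$ whose values at $\mathbf n$ are $f_{v(\mathbf n)}$ and $g_{v(\mathbf n)}$.
If $\psi=0$, no word of the pattern is live at $i$.
So assume $\psi\ne0$.
We claim that $\psi$ divides $\varphi$ in $K(X)\otimes\Lambda$.
This is a Laurent polynomial ring over a field, and thus has unique factorization.

Fix $j$, and let $D$ be the tensor product of $K[X]$ and the $\Lambda_l$ with $l\ne j$.
It is a domain.
A \emph{specialization} evaluates $D$ at a reachable row $\alpha\mu(u)\in X$ and at integers $n_l\ge1$ for $l\neq j$.
By density, only the zero element of $D$ vanishes under all specializations.
A specialization turns $\varphi$ and $\psi$ into sequences $\Phi,\Psi\in\Lambda_j$, with values $f(u\,v(\mathbf n))$ and $g(u\,v(\mathbf n))$.
By Lemma~\ref{lem:divide}, either $\Psi=0$ or $\Psi$ divides $\Phi$.
The monomials of $\Phi$ and $\Psi$ come from a fixed finite set, and the highest and lowest exponents of each variable add under multiplication.
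So all quotients $\Phi/\Psi$ lie in the span of finitely many monomials $m_1,\dots,m_s$, which do not depend on the specialization.
We take $s\geq1$.

In both cases $\Phi,\Psi m_1,\dots,\Psi m_s$ are linearly dependent over $K$.
Write $\varphi,\psi m_1,\dots,\psi m_s$ as vectors over $D$, in the monomial basis of $\Lambda_j$.
Their minors of order $s+1$ vanish under all specializations, so they are zero.
The vectors are therefore dependent over $D$, while $\psi m_1,\dots,\psi m_s$ are independent.
Hence $\psi$ divides $\delta\varphi$ for some nonzero $\delta\in D$.
The denominator of $\varphi/\psi$ in lowest terms then divides $\delta$.
Up to a unit, it does not involve the variables of $\Lambda_j$.
As this holds for every $j$, the denominator is a unit, which proves the claim.

So $\varphi=\psi\sum_mc_m\,m$, with finitely many monomials $m$ of $\Lambda$ and coefficients $c_m\in K(X)$.
Evaluating at $\mathbf n$ shows that $h_{i,v(\mathbf n)}$ lies in the span of the $c_m$ whenever $v(\mathbf n)$ is live at $i$.

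\emph{Step 2: all words.}
By Step~1, there is a nonzero subspace of $K(X)$ with a finite basis $e_1,\dots,e_s$ that contains $h_{i,v}$ for all $v\in w_1^*\cdots w_k^*$ live at $i$.
For a matrix $B$, consider the $s+1$ functions
\[
 xB\beta,\quad (xB\beta')\,e_1,\quad\dots,\quad(xB\beta')\,e_s\qquad\text{in }K(X).
\]
They depend linearly on $B$ and range over a finite-dimensional space.
Their linear dependence is thus a closed condition on $B$.
It holds for $B=\mu(v)$ with $v\in w_1^*\cdots w_k^*$, whether $v$ is live or not.
By Lemma~\ref{lem:dense} it holds for $B=\mu(v)$ with $v$ arbitrary.
If $v$ is live at $i$, the last $s$ functions are independent, and so $h_{i,v}$ lies in the span of $e_1,\dots,e_s$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Disjoint supports are regular separable, and over fields the worst-case size of a deterministic separator is now known exactly.
The reason for separability is a chain condition that supports share with WSTS languages.
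The same decomposition into irreducible sets carries the Hadamard quotient theorem over to noncommuting variables.

Several questions remain.
We give no size bound for trees or for polynomial automata, and our lower bounds concern deterministic separators only.
Theorem~\ref{thm:quot} is proved for words in characteristic zero, and it gives no bound on the dimension of the quotient.
Finally, Zannier~\cite{Zan00} proved the analogue of Theorem~\ref{thm:vdp} for $d$-th roots.
We do not know whether it extends to several letters, where the roots would have to be chosen consistently.

\begin{thebibliography}{99}\small

\bibitem{BS21}
J.~Bell and D.~Smertnig.
Noncommutative rational P\'olya series.
\emph{Selecta Mathematica} 27(3), 2021.

\bibitem{BDSW17}
M.~Benedikt, T.~Duff, A.~Sharad, and J.~Worrell.
Polynomial automata: zeroness and applications.
In \emph{LICS}, 2017.

\bibitem{BR11}
J.~Berstel and C.~Reutenauer.
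\emph{Noncommutative Rational Series with Applications}.
Cambridge University Press, 2011.

\bibitem{Bor91}
A.~Borel.
\emph{Linear Algebraic Groups}.
Second edition, Springer, 1991.

\bibitem{CLM18}
W.~Czerwi\'nski, S.~Lasota, R.~Meyer, S.~Muskalla, K.~Narayan Kumar, and P.~Saivasan.
Regular separability of well-structured transition systems.
In \emph{CONCUR}, 2018.

\bibitem{EPR81}
A.~Ehrenfeucht, R.~Parikh, and G.~Rozenberg.
Pumping lemmas for regular sets.
\emph{SIAM J. Comput.} 10(3), 1981.

\bibitem{GRV07}
G.~Geeraerts, J.-F.~Raskin, and L.~Van Begin.
Well-structured languages.
\emph{Acta Informatica} 44, 2007.

\bibitem{GL07}
J.~Goubault-Larrecq.
On Noetherian spaces.
In \emph{LICS}, 2007.

\bibitem{HOPW18}
E.~Hrushovski, J.~Ouaknine, A.~Pouly, and J.~Worrell.
Polynomial invariants for affine programs.
In \emph{LICS}, 2018.

\bibitem{Jac88}
G.~Jacob.
Generalized cancellation-and-permutation properties, regular languages and supports of rational series.
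\emph{RAIRO Theor. Inform. Appl.} 22(4):461--486, 1988.

\bibitem{KM23}
E.~Keskin and R.~Meyer.
Separability and non-determinizability of WSTS.
In \emph{CONCUR}, 2023.
Extended version, with the authors of~\cite{CLM18}: arXiv:2305.02736.

\bibitem{Kir11}
D.~Kirsten.
The support of a recognizable series over a zero-sum free, commutative semiring is recognizable.
\emph{Acta Cybernetica} 20(2), 2011.

\bibitem{KQ11}
D.~Kirsten and K.~Quaas.
Recognizability of the support of recognizable series over the semiring of the integers is undecidable.
\emph{Inf. Process. Lett.} 111(10), 2011.

\bibitem{PS84}
A.~Pillay and G.~Srour.
Closed sets and chain conditions in stable theories.
\emph{J. Symbolic Logic} 49(4), 1984.

\bibitem{vdP88}
A.~J.~van der Poorten.
Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles.
\emph{C. R. Acad. Sci. Paris} 306, 1988.

\bibitem{Pou79}
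Y.~Pourchet.
Solution du probl\`eme arithm\'etique du quotient de Hadamard de deux fractions rationnelles.
\emph{C. R. Acad. Sci. Paris} 288, 1979.

\bibitem{RR84}
A.~Restivo and C.~Reutenauer.
On cancellation properties of languages which are supports of rational power series.
\emph{J. Comput. Syst. Sci.} 29(2), 1984.

\bibitem{Rum88}
R.~Rumely.
Notes on van der Poorten's proof of the Hadamard quotient theorem, I and II.
In \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1986--87}, Birkh\"auser, 1988.

\bibitem{SMK18}
H.~Seidl, S.~Maneth, and G.~Kemper.
Equivalence of deterministic top-down tree-to-string transducers is decidable.
\emph{J. ACM} 65(4), 2018.

\bibitem{Tze92}
W.-G.~Tzeng.
A polynomial-time algorithm for the equivalence of probabilistic automata.
\emph{SIAM J. Comput.} 21(2), 1992.

\bibitem{Weh73}
B.~A.~F.~Wehrfritz.
\emph{Infinite Linear Groups}.
Springer, 1973.

\bibitem{Zan00}
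U.~Zannier.
A proof of Pisot's $d$th root conjecture.
\emph{Ann. of Math.} 151(1), 2000.

\end{thebibliography}

\appendix

\section{Details for Section~\ref{sec:expr}}
\label{app:expr}

An upward-compatible WSTS~\cite{CLM18} is a labeled transition system with sets of initial and final configurations and a well quasi order $\preceq$.
The final set is upward closed.
Moreover, if $s\preceq s'$, every transition from $s$ is matched by an equally labeled one from $s'$ whose target is at least as large.
The initial set may be infinite.

\begin{proof}[Proof of Proposition~\ref{prop:wsts}]
The implication from WSTS is the pumping lemma of~\cite{GRV07}.
Given accepted words $u_iv_i$, let $s_i$ be the configuration after $u_i$ in an accepting run.
There are $i<j$ with $s_i\preceq s_j$, and then $u_jv_i$ is accepted.

Conversely, let $L$ be Noetherian.
As configurations take $\emptyset$ and the finite sets
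\[
 F(u,k)=\{v\mid uv\in L,\ |v|\le k\},
\]
ordered by inclusion.
On the letter $a$, a set $F$ moves to $\{v\mid av\in F\}$, which is again a configuration.
The sets $F(\varepsilon,k)$ are initial, and a set is final if it contains $\varepsilon$.
This system is upward compatible and recognizes $L$.

Suppose inclusion is not a well quasi order.
Then there are $F_i=F(u_i,k_i)$ with $F_i\not\subseteq F_j$ for all $i<j$, and we may assume $k_1\le k_2\le\cdots$.
As $F_1$ is finite, some $v_1\in F_1$ is missing from infinitely many later sets.
Keep only these later sets and repeat.
This yields a subsequence with words $v_i\in F_i$ such that $v_i\notin F_j$ for $i<j$.
Since $|v_i|\le k_j$, we get $u_iv_i\in L$ and $u_jv_i\notin L$ for all $i<j$, a contradiction.
\end{proof}

\section{Details for Section~\ref{sec:quot}}
\label{app:quot}

\subsection{Proof of Lemma~\ref{lem:divide}}

Theorem~\ref{thm:vdp} gives a linear recurrence sequence $\Theta$ with $\Psi(\Psi\Theta-\Phi)=0$ at all $n\ge1$.
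For a sequence $\Xi$, write $\Xi_M(n)=\Xi(Mn)$.
Choose $M$ larger than the order of $\Theta$, and divisible by the order of the torsion subgroup of the group generated by $\Gamma$ and the nonzero characteristic roots of $\Theta$.
Then $\Theta_M\in\Lambda(\Gamma')$ for a finitely generated torsion-free group $\Gamma'$ that contains $\Gamma^M=\{\gamma^M\mid\gamma\in\Gamma\}$.

The map $\Xi\mapsto\Xi_M$ is an isomorphism $\Lambda(\Gamma)\to\Lambda(\Gamma^M)$.
So $\Psi_M\ne0$, and $\Psi_M\Theta_M=\Phi_M$ holds in the domain $\Lambda(\Gamma')$.
Deleting all terms $p_\gamma(n)\gamma^n$ with $\gamma\notin\Gamma^M$ is a $\Lambda(\Gamma^M)$-linear projection onto $\Lambda(\Gamma^M)$.
Applying it shows that $\Psi_M$ divides $\Phi_M$ in $\Lambda(\Gamma^M)$.
Hence $\Psi$ divides $\Phi$.\qed

\subsection{Proof of Lemma~\ref{lem:dense}}

Let $S=\mu(\Sigma^*)$.
Call a set of matrices \emph{bounded} if it lies in the closure of $\mu(w_1^*\cdots w_k^*)$ for some words $w_1,\dots,w_k$.
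We have to show that $S$ is bounded.
Boundedness is preserved by subsets, closures, finite unions, and products.
The set of powers of any element of $S$ is bounded.
We write $Z^+$ for the semigroup generated by $Z$, and $Z^{\le k}$ for the set of products of at most $k$ elements of $Z$, including the identity matrix $I$.

We use three standard facts.
A nonempty closed subsemigroup of a linear algebraic group is a subgroup, and the quotient of such a group by a closed normal subgroup is linear~\cite{Bor91}.
By Schur's theorem, a finitely generated linear group whose elements all have finite order is finite~\cite{Weh73}.

Suppose $e$ and $e^2$ both have rank $r\ge1$.
The matrices with the same kernel and image as $e$ then form an algebraic group $G_e\cong\mathrm{GL}_r(K)$, whose unit we denote by $1$.

\begin{lemma}\label{lem:group}
Let $Y\subseteq S\cap G_e$ be nonempty and bounded.
Then the closure $H$ of $Y^+$ in $G_e$ is a bounded group.
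\end{lemma}

\begin{proof}
By the first fact, $H$ is a group.
For $y\in Y^+$, the closure $H_y$ in $G_e$ of the positive powers of $y$ is also a group, and it is bounded because $y\in S$.
In particular $\{1\}$ and $\{y^{-1}\}$ are bounded.

Call a subset of $H$ \emph{good} if it is bounded, irreducible in the Zariski topology, and contains $1$.
Let $C$ be a good set that is closed in $H$ and has maximal dimension.
If $C'$ is good, then the closure of $CC'$ in $H$ is good and contains $C$, so it equals $C$.
Thus $C$ contains every good set and $CC\subseteq C$, so $C$ is a closed subgroup.
We draw three consequences.
\begin{itemize}
\item For $y\in Y^+$, the set $y^{-1}Cy$ is good. So $Y^+$ normalizes $C$, and by density $C$ is normal in $H$.
\item For $y\in Y^+$, the identity component of $H_y$ is good. So a positive power of $y$ lies in $C$.
\item If $Y'$ is one of the finitely many irreducible components of $Y$ and $y\in Y'$, then $y^{-1}Y'$ is good. So $Y$ meets only finitely many cosets of $C$.
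\end{itemize}
The image of $Y^+$ in $H/C$ is therefore a finitely generated linear group whose elements have finite order.
It is finite by Schur's theorem.
Hence $Y^+$ lies in a finite union of cosets $yC$ with $y\in Y^+$.
This union is bounded and closed in $H$, so $H$ is bounded.
\end{proof}

\begin{lemma}\label{lem:toprank}
Let $r\geq1$, and let $Z\subseteq S$ be a bounded set of matrices of rank at most $r$.
Then the set $Z_r$ of matrices of rank $r$ in $Z^+$ is bounded.
\end{lemma}

\begin{proof}
Factor each $z\in Z$ of rank $r$ as $z=L_zR_z$, with $L_z\in K^{d\times r}$ and $R_z\in K^{r\times d}$.
Form a graph on these matrices, with an edge $z\to z'$ if $\det(R_zL_{z'})\ne0$.
A product $z_1\cdots z_m$ of elements of $Z$ has rank $r$ exactly if $z_1\to\cdots\to z_m$ is a path.

By the Cauchy--Binet formula, $\det(R_zL_{z'})$ is a scalar product of a vector depending on $z$ and a vector depending on $z'$, in dimension $N=\binom dr$.
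So a list of edges $y_i\to y_i'$ with $y_j\not\to y_i'$ for all $i<j$ has length at most $N$, since it gives a triangular matrix with nonzero diagonal.
This has three consequences.
\begin{itemize}
\item A shortest path has at most $N$ edges: list its edges in reverse order.
\item At most $N$ strongly connected components contain a cycle: pick an edge in each, in topological order.
\item On any path, at most $N$ vertices other than the first lie on no cycle: list the edges entering them.
\end{itemize}
Every path thus splits into at most $2N+1$ pieces, each a single vertex or a path within one of these finitely many components.
It suffices to show that the products along paths within one such component form a bounded set.

Fix a cycle $c_1\to\cdots\to c_s\to c_1$ in the component and put $e=c_1\cdots c_s$.
Then $e^2$ has rank $r$.
For each vertex $z$ of the component, use shortest paths from $c_1$ to $z$ and from $z$ to $c_s$ to choose $\lambda_z\in eZ^{\le N}$ and $\rho_z\in Z^{\le N}e$ such that $\lambda_zz$ and $z\rho_z$ are products along paths.
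Let $Y$ consist of the matrices $\lambda_zz\rho_z$ and $\lambda_zzz'\rho_{z'}$, for vertices $z$ and edges $z\to z'$ of the component.
They have rank $r$ and lie in $eZ^{\le2N+2}e$.
So $Y$ is a bounded subset of $S\cap G_e$, and Lemma~\ref{lem:group} gives a bounded group $H\supseteq Y$.

Let $\gamma_z\in H$ be the inverse of $\lambda_zz\rho_z$ in $G_e$.
Then
\[
 \lambda_z\,(z\rho_z\gamma_z\lambda_zz)\,\rho_z=\lambda_z\,z\,\rho_z .
\]
Both $z\rho_z\gamma_z\lambda_zz$ and $z$ have the form $L_zBR_z$ with $B\in K^{r\times r}$.
The matrices $\lambda_zL_z$ and $R_z\rho_z$ have rank $r$ and can be cancelled, so $z=z\rho_z\gamma_z\lambda_zz$.
Substituting this for each factor along a path in the component gives
\[
 z_1\cdots z_m=z_1\rho_{z_1}\cdot\gamma_{z_1}(\lambda_{z_1}z_1z_2\rho_{z_2})\gamma_{z_2}\cdots\gamma_{z_m}\cdot\lambda_{z_m}z_m .
\]
The middle part lies in $H$.
So the product lies in the bounded set $Z^{\le N+1}e\,H\,eZ^{\le N+1}$.
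\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
We show by induction on $r$ that $Z^+$ is bounded whenever $Z\subseteq S$ is a bounded set of matrices of rank at most $r$.
For $r=0$ we have $Z^+=Z$.
Let $r\ge1$, and let $Z'$ be the set of matrices of rank less than $r$ in $(Z_r\cup\{I\})Z$.
By Lemma~\ref{lem:toprank}, $Z'$ is a bounded subset of $S$, and by induction $(Z')^+$ is bounded.
Cut a product of elements of $Z$, from left to right, into shortest factors of rank less than $r$.
These factors lie in $Z'$, and the remainder is empty or lies in $Z_r$.
Hence $Z^+$ is contained in the bounded set $((Z')^+\cup\{I\})(Z_r\cup\{I\})$.

For $Z=\mu(\Sigma)$ and $r=d$, this shows that $S=\{I\}\cup Z^+$ is bounded.
\end{proof}

\end{document}
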